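# Smooth-Particle Solids from Density and Density-Gradient Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoover and Hoover proposed, on the evidence of simulations, that the potential $\frac12\sum[(\rho-\rho_0)^2+\kappa(\nabla\rho)^2]$ gives smooth-particle lattices strength and surface tension. We determine how complex a lattice must be to have that strength. In $d$ dimensions a solid ground state needs at least $d(d+1)/2$ sites per cell, and this number is attained for every $d\ge2$. The square, triangular, and hexagonal lattices therefore fail for every weight function. The kagome lattice succeeds for Lucy's function at short range, and for generic weight functions of every sufficiently large range. It is then stable in tension, compression, and shear, uniformly in system size. The gradient term does not exclude string phases, but one further term does, and gives a surface energy of order $N^{1-1/d}$.

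## I. Smooth Particles and Their Potentials

Smooth-particle methods [1] replace a continuum by particles whose mass is spread out by a weight function $w$. For unit masses at positions $x_i$, with $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$, the density and its gradient at Particle $i$ are
$$\rho_i=\sum_jw(x_{ij}),\qquad g_i=\sum_j\nabla w(x_{ij}).$$
A *weight function of range* $h$ is here a radial function with Lipschitz second derivatives, with $w'<0$ for $0<r<h$ and $w=0$ for $r\ge h$. Normalization plays no role. Lucy's function is
$$w=w(0)(1+3q)(1-q)^3,\qquad q=r/h<1 .$$

Lattices of such particles are prone to instability, especially in tension [2,3]. Hoover and Hoover [4] proposed as a cure
$$\Phi=\tfrac12\sum_i\left[(\rho_i-\rho_0)^2+\kappa|g_i|^2\right],\qquad\kappa>0. \tag{1}$$
They observed that (1) holds a hexagonal (honeycomb) lattice together for Lucy's function with $h=3$. They concluded that it supplies shear strength, and stated that it removes string-like phases. Their journal version also proposes density-curvature potentials, which are not treated here.

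Other remedies include artificial stresses [5], kernels tied to a reference configuration [6], a penalty on $\partial\rho/\partial h$ [7], and hourglass-free shear forces [8]. Gradient energies have also been used to simulate drops [9]. These are supported by simulations or by linear analyses of particular cases. Rigorous work treats related questions, such as convergence to the fluid equations [10] and the comparison of Bravais lattices for density-dependent energies [11]. We know of no earlier proof that (1) describes a solid.

Section II makes that notion precise. Section III proves the stability observed in [4] and shows why it does not amount to strength. Section IV constructs solids, and Section V adds surface tension.

## II. Stability Independent of System Size

Consider a crystal with translation lattice $\Gamma$ and reciprocal lattice $\Gamma^*$. It is a *ground state* if $\rho_i=\rho_0$ and $g_i=0$ at every site. In all our examples symmetry makes $g_i$ vanish and the $\rho_i$ equal, and we take their common value as $\rho_0$. The nearest-neighbor distance is $a<h$.

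A displacement $u$, with $u_{ij}=u_i-u_j$, produces the first-order changes
$$\delta\rho_i=\sum_j\nabla w(x_{ij})\cdot u_{ij},\qquad \delta g_i=(Au)_i=\sum_jH(x_{ij})u_{ij},$$
$$H(x)=w''\,nn+(w'/r)(I-nn),\qquad n=x/r .$$
The second variation of $\Phi$ at a ground state is
$$Q(u)=\sum_i\left(|\delta\rho_i|^2+\kappa|\delta g_i|^2\right).$$
For a uniform strain $u=Ex$,
$$\delta\rho_i=S_i:E,\qquad S_i=\sum_jx_{ij}\otimes\nabla w(x_{ij}).$$

Sums over $i$ run over a periodic box. Fix $\ell>h$ so large that the pairs with $r_{ij}\le\ell$ connect the crystal, and let $\|u\|^2=\sum|u_{ij}|^2$ over those pairs. We call the crystal a **solid** if there is a $c>0$, *independent of the box*, such that
$$Q(u)\ge c\|u\|^2 \tag{2}$$
whenever $u=Ex+v$, with $E$ symmetric and $v$ periodic in the box. This combines positive elastic constants with the phonon stability used in atomistic elasticity [12]. The next two lemmas adapt standard arguments from that subject.

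**Lemma 1.** *A ground state is a solid if both of the following hold. Condition (ii) is also necessary.*

*(i) No nonzero Bloch wave with $k\notin\Gamma^*$ has $\delta\rho=\delta g=0$.*

*(ii) If $Ex+v$, with $E$ symmetric and $v$ $\Gamma$-periodic, has $\delta\rho=\delta g=0$, then $E=0$ and $v$ is constant.*

*Proof.* Necessity is clear. For sufficiency, both sides of (2) split over Bloch waves $u_j=U_je^{ik\cdot x_j}$ with $\Gamma$-periodic $U$, the strain joining the $k=0$ part. That part is finite-dimensional and is controlled by (ii). Away from $\Gamma^*$ the bound follows from (i) and compactness.

Near $k=0$ write $U=t+v$, with $t$ constant and $v$ of mean zero, and normalize $|k|^2|t|^2+|v|^2=1$. Then
$$u_{ij}e^{-ik\cdot x_i}=i(k\cdot x_{ij})t+v_{ij}+O(k).$$
If (2) failed as $k\to0$, a subsequence would give a nonzero pair $(J,v)$, with $J=\lim it\otimes k$, for which $Jx+v$ has $\delta\rho=\delta g=0$. Infinitesimal rotations also have this property, so (ii) shows that $v=0$ and $J$ is antisymmetric. But $J$ has rank at most one, so $J=0$, a contradiction. ∎

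**Lemma 2.** *For a solid there are $\epsilon,c'>0$, independent of the box, with the following property. Deform the crystal by a matrix $F$ with $|F-I|\le\epsilon$, change $\rho_0$ by at most $\epsilon$, and suppose the result is force-free. Then*
$$\Phi(Fx+u)-\Phi(Fx)\ge c'\|u\|^2$$
*for every periodic $u$ with $|u_{ij}|\le\epsilon$ on the pairs $r_{ij}\le\ell$.*

*Proof.* Write $\Phi=\frac12\sum|R_i|^2$, with $R_i=(\rho_i-\rho_0,\sqrt\kappa\,g_i)$. For small $\epsilon$ only pairs with $r_{ij}\le\ell$ interact. At $Fx$ we have $R_i=O(\epsilon)$, and $u$ changes $R_i$ by $\Delta R_i=R_i'u+O(\sum_j|u_{ij}|^2)$. The energy change is $\sum R_i\cdot\Delta R_i+\frac12\sum|\Delta R_i|^2$. Its linear part vanishes by force balance, and $R_i'$ is within $O(\epsilon)$ of its ground-state value. The change is therefore at least $\frac12Q(u)-C\epsilon\|u\|^2$. ∎

If every site is a center of inversion, force balance holds for every $F$. Such a solid withstands a fixed range of tension, compression, and shear, however large it is.

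## III. Phase Instability from Too Few Sites

Put two sites in the same *class* if a symmetry $x\mapsto\pm x+b$ of the crystal carries one to the other. The following count is in the spirit of Guest and Hutchinson's count for periodic frameworks [13].

**Theorem 1.** *For any weight function and any $\kappa$, a ground state with $n<d(d+1)/2$ classes is not a solid.*

*Proof.* Let $V$ be the space of mean-zero $\Gamma$-periodic vector fields with $v(\pm x+b)=\pm v(x)$ for all these symmetries. Take $u=Ex+v$ with $v\in V$. Then $\delta\rho$ is constant on each class. The field $\delta g$ has the symmetry of $v$, and it sums to zero over a cell because $H(x_{ij})u_{ij}$ is antisymmetric in $i,j$. Thus $(E,v)\mapsto(\delta\rho,\delta g)$ maps a space of dimension $d(d+1)/2+\dim V$ into one of dimension $n+\dim V$. It has a kernel, and (ii) fails. ∎

For Bravais lattices this is elementary, and its analog is familiar for the embedding and dipole terms of interatomic potentials [14]. The theorem also covers the hexagonal, diamond, and hexagonal-close-packed structures, each of which has $n=1$.

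The stability seen in [4] is nevertheless real. It is not obvious, because Lucy's $H$ is indefinite for $r>h/3$. A field automorphism removes that difficulty.

**Theorem 2.** *Use Lucy's function at unit number density. Take the triangular or hexagonal lattice with $h^2$ rational, or the square lattice with $h=3$.*

*(a) In every periodic box the lattice is a nondegenerate local minimum of $\Phi$, up to translations.*

*(b) In a box of $L\times L$ cells its lowest nonzero frequency is $O(L^{-2})$.*

*(c) Apply a pressure by shifting $\rho_0$, so that $\rho_i-\rho_0=p$. For one sign of $p$, and all large $L$, the lattice is unstable once $|p|>C/L^2$. Here $C$ depends on $\kappa$ and $h$.*

*Proof.* With $c_w=12w(0)/h^2$,
$$-H/c_w=(1-q)(1-3q)\,nn+(1-q)^2(I-nn).$$
Let $\mathbb K$ be the real field generated by the square roots of all positive integers. It is abelian over $\mathbb Q$, so it does not contain $3^{1/4}$. Hence $\mathbb F=\mathbb K(3^{1/4})$ has an automorphism $\tau$ which fixes $\mathbb K$ and reverses the sign of $3^{1/4}$.

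Place one period along the $x$ axis. For the triangular and hexagonal lattices $a^2/\sqrt3$ equals $2/3$ and $4/9$. So every coordinate and every $q$ lies in $3^{1/4}\mathbb K$, while $nn$ has entries in $\mathbb K$. Therefore
$$\tau(-H/c_w)=(1+q)(1+3q)\,nn+(1+q)^2(I-nn),$$
which is positive definite. It follows that
$$\sum_{r_{ij}<h}u_{ij}\cdot\tau(-H/c_w)\,u_{ij}>0 \tag{3}$$
for every nonconstant $u$ that is linear plus periodic.

For the square lattice take $\mathbb F=\mathbb Q(\sqrt2,\sqrt5)$, and let $\tau$ reverse both roots. The conjugate bond matrices are at least $0$ at $r=1$, at least $-\frac13I$ at $r=2$, and at least $2I$ at $r=\sqrt2,\sqrt5,\sqrt8$. Each bond of length 2 is the sum of two diagonals, so $\sum_{r=2}|u_{ij}|^2\le4\sum_{r=\sqrt2}|u_{ij}|^2$. The bonds of lengths $\sqrt2$ and $\sqrt5$ connect the lattice, so (3) holds again.

Automorphisms preserve rank. By (3), the kernel of $A$ in any box consists of the translations alone. Since $Q\ge\kappa|Au|^2$, this proves (a).

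Next, $A(ye_x)$ is $\Gamma$-periodic with mean zero. So there is a $\Gamma$-periodic $v$, with entries in $\mathbb F$, such that $u^0=ye_x+v$ satisfies $Au^0=0$. Rotational symmetry makes $S_i$ isotropic and makes $\sum\nabla w$ vanish over each sublattice. Hence $u^0$ also has $\delta\rho=0$, and the shear modulus is zero.

The wave $u_j=(e_x+ikv_j)e^{iky_j}$ has $u_{ij}=ike^{iky_i}[u^0_{ij}+O(k)]$. Per particle,
$$Q(u)=O(k^4),\qquad \bar u\cdot Au=\mu k^2+O(k^3),$$
where $\mu$ is the per-particle value of $\frac12\sum u^0_{ij}\cdot Hu^0_{ij}$. Taking the smallest allowed $k$, of order $1/L$, proves (b).

Applying (3) to $\tau(u^0)$ shows that $\mu\ne0$. Under pressure the second variation is $Q(u)+2p\,\bar u\cdot Au$. This is negative when $p\mu<0$ and $|p|>C/L^2$, which proves (c). ∎

No value of $\kappa$ makes these lattices, when large, stable under both signs of the pressure.

## IV. Phase Stability from Kagome Lattices

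The count of Theorem 1 is exact.

**Theorem 3.** *For every $d\ge2$ there is a crystal with $d(d+1)/2$ sites per cell which, at every range $h>a$, is a solid for a nonempty $C^2$-open set of weight functions and all $\kappa>0$.*

*Proof.* Suppose a crystal has symmetry-equivalent sites, site symmetry forcing $g_i=0$, and a connected nearest-neighbor graph. Suppose also that the nearest-neighbor tensors $T_i=\sum_{r_{ij}=a}x_{ij}\otimes x_{ij}$ span the symmetric matrices.

Choose $w'/r$ locally constant near each interparticle distance below $h$. Make its values beyond the first shell small enough that the $S_i$ still span. On each bond $H=(w'/r)I$. Thus $-A$ is a graph Laplacian with positive weights, which gives (i). Also $A(Ex)_i=Eg_i=0$. So in (ii) $v$ is constant, and then $S_i:E=0$ forces $E=0$. Inequality (2) survives small changes of $w$. It remains to exhibit the crystals.

For $d\ne3$, take the integer vectors in $\mathbb R^{d+1}$ with zero sum and exactly two odd coordinates. There is one sublattice for each odd pair $\{\alpha,\beta\}$. Coordinate permutations make all sites equivalent, and each site is a center of inversion.

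Let $f_{\alpha\beta}$ be the difference of the unit vectors $\alpha$ and $\beta$. The nearest-neighbor steps are $\pm f_{\alpha\nu}$ and $\pm f_{\beta\nu}$, with $\nu\ne\alpha,\beta$. They link all sublattices, and repeating a step gives the generators of $\Gamma$, so the graph is connected. The tensors $f_{\alpha\beta}\otimes f_{\alpha\beta}$ form a basis of the symmetric matrices on the zero-sum hyperplane. In this basis the $T_i$ form twice the adjacency matrix of the line graph of $K_{d+1}$. That adjacency matrix has eigenvalues among $2d-2$, $d-3$, and $-2$, so it is invertible.

For $d=3$, take the points $(1,0,2)$ and $(3,0,6)$ and their cyclic permutations, with periods $(8,0,0)$, $(0,8,0)$, $(4,4,4)$. This is Wyckoff position $12c$ of the space group $I4_132$, whose sites lie on three perpendicular twofold axes. The nearest-neighbor steps from the two listed sites are, respectively,
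$$(1,\pm1,\mp2),\ (-1,\pm2,\mp1)\qquad\text{and}\qquad(-1,\pm1,\pm2),\ (1,\pm2,\pm1).$$
They reach the other four sublattices. Two-step paths between the listed sublattices have displacements $(2,0,\pm4)$ and $(-2,\pm4,0)$. Their differences generate $\Gamma$, so the graph is connected. The six tensors are
$$10I-6e_xe_x\pm8(e_ye_z+e_ze_y)$$
and their cyclic permutations, and these span. ∎

Lemma 2 applies to these crystals for all small strains when $d\neq3$, and for dilations when $d=3$.

In two dimensions the crystal is the kagome lattice. It has been stabilized before by specially designed pair potentials [15]. We now show that (1) needs no specially designed weight function.

Let $e_1+e_2+e_3=0$ be unit vectors, and let $\Lambda$ be the triangular lattice generated by the $ae_l$. The kagome lattice is $\Lambda\setminus2\Lambda$, with $\Gamma=2\Lambda$ and sublattices $ae_l+\Gamma$. Measuring the bond angle $\theta$ from $e_l$, mirror symmetry gives
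$$S_l=-\tfrac12\beta I+\tfrac12\Delta(2e_le_l-I),\qquad\beta=-\sum_jrw'>0,\qquad\Delta=\sum_jrw'\cos2\theta .$$
By inversion symmetry, uniform strains create neither gradients nor forces. Averaging $\frac12(S_l:E)^2$ over $l$ gives the bulk and shear moduli at unit number density:
$$B=\beta^2/4,\qquad G=\Delta^2/8. \tag{4}$$
Condition (ii) holds if $\Delta\ne0$ and the only $\Gamma$-periodic solutions of $Av=0$ are constants.

**Theorem 4.** *Take the kagome lattice with Lucy's function and any $\kappa>0$.*

*(a) For $a<h\le\sqrt3\,a$ it is a solid, with $G=B/8$.*

*(b) At unit number density, for every $h>a$ with $h^2$ rational, it has $G>0$ and is a nondegenerate local minimum, up to translations, in every periodic box.*

*Proof of (a).* Sublattice 1 is bonded to sublattice 3 along $\pm e_2$, and to sublattice 2 along $\pm e_3$. Hence $\Delta=\beta/2$.

Put $\theta_l=ak\cdot e_l$, $s_l=\sin\theta_l$, and $c_l=\cos\theta_l$. A Bloch wave with $\delta\rho=\delta g=0$ satisfies
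$$s_2\,e_2\cdot U_3+s_3\,e_3\cdot U_2=0, \tag{5}$$
$$H_2(U_1-c_2U_3)+H_3(U_1-c_3U_2)=0, \tag{6}$$
and their cyclic permutations. Here $H_l=\gamma e_le_l-I$, with
$$\gamma=2a/(h-a)\ge1+\sqrt3>8/3 .$$

Suppose first that some $s_l$ vanishes, say $s_1$. Shifting $k$ by $\Gamma^*$, take $\theta_1=0$. If $s_2\ne0$, the permutations of (5) give $U_1=0$. Otherwise we may take $k=0$ and subtract a translation to make $U_1=0$. In both cases the permutations of (6) give
$$H_3U_2=H_1(U_3-U_2)=-H_2U_3=:f .$$
Then
$$0=\sum_lH_l^{-1}f=\frac{3(2-\gamma)}{2(\gamma-1)}f,$$
so $U=0$. This also proves (ii).

Now let all $s_l\ne0$. The general solution of (5) is $e_2\cdot U_1=s_1\phi_3$, $e_3\cdot U_1=-s_1\phi_2$, and cyclically. Put
$$\phi_\pm=\phi_2\pm\phi_3,\qquad X=\cot\theta_2+\cot\theta_3=-\frac{s_1}{s_2s_3},\qquad Z=\cot\theta_2-\cot\theta_3 .$$
Project (6) on $e_1$ and on $e_2-e_3$, and divide by $s_2s_3$:
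$$(5-\gamma)\phi_-X+(\phi_+-\gamma\phi_1)Z=0,$$
$$[(5-3\gamma)\phi_++(3\gamma-4)\phi_1]X+\phi_-Z=0. \tag{7}$$
Since $X\ne0$, the determinant
$$D_1=(5-\gamma)\phi_-^2-(\phi_+-\gamma\phi_1)[(5-3\gamma)\phi_++(3\gamma-4)\phi_1]$$
vanishes, as do its cyclic permutations $D_2$ and $D_3$.

Expressed through $\phi_1$, $\sum\phi_l$, and $\sum\phi_l^2$, the determinant $D_1$ is a quadratic in $\phi_1$ with leading coefficient $6\gamma^2-24\ne0$. All three $\phi_l$ are roots of this one quadratic, so two agree, say $\phi_2=\phi_3$. Equation (7) then gives
$$(\phi_1,\phi_2,\phi_3)=\lambda(6\gamma-10,\ 3\gamma-4,\ 3\gamma-4),$$
and substitution yields
$$D_2=-18\lambda^2(\gamma-1)(\gamma-2)^2(3\gamma-8).$$
As $\gamma>8/3$, we get $\lambda=0$. This proves (i).

*Proof of (b).* Here $a^2/\sqrt3=1/2$, so the proof of Theorem 2(a) applies unchanged. It remains to show $\Delta\ne0$.

A full shell of $\Lambda$ has $\sum\cos2\theta=0$. Seen from a site, the missing points lie at $a(x+y\sqrt{-3})$, with $x,y$ integers and $x+y$ odd. Therefore
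$$\Delta=c_wa^2\sum_{m\ {\rm odd},\ m<h^2/a^2}\nu_m\left(1-\frac{a\sqrt m}{h}\right)^2,\qquad\nu_m=\sum_{x^2+3y^2=m}(x^2-3y^2). \tag{8}$$
If this sum vanished, so would its conjugate under $\tau$. Subtracting the two would give $\sum\nu_m\sqrt m=0$.

Let $p$ be the largest prime $\equiv1\pmod3$ below $h^2/a^2$, or $p=1$ if there is none. For every $x\ge7$ there is such a prime between $x$ and $2x$ [16], so $9p>h^2/a^2$. Thus $m=p$ is the only term that is a rational multiple of $\sqrt p$. Now $\nu_1=2$. A prime $p\equiv1\pmod3$ equals $x^2+3y^2$ in exactly one way up to signs, so $\nu_p=4(x^2-3y^2)\ne0$. This contradicts the linear independence of the square roots of squarefree integers. ∎

Second variations add. So the potential (1) for *any* weight function, plus any positive multiple of the short-range potential of Theorem 4(a), makes the kagome lattice a solid. The moduli (4) add too, so the shear modulus can be adjusted. For long ranges a single weight function almost always suffices.

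**Theorem 5.** *There is a constant $h_0$ such that, for every $h>h_0a$, the kagome lattice is a solid for a $C^2$-open and dense set of weight functions of range $h$, and all $\kappa>0$.*

*Proof.* Set $a=1$. The form $Q$ depends on $w$ only through the finite list $\omega$ of values of $w'$ and $w''$ at the interparticle distances below $h$. Inequality (2) is an open condition on $\omega$, and every small change of $\omega$ comes from a small change of $w$. It suffices to verify Lemma 1 for almost every $\omega$.

*Step 1: rational wavevectors.* For fixed $k\notin\Gamma^*$, the determinant of $A$ on Bloch waves is a polynomial in $\omega$. It is nonzero, as the choice $H=-I$ shows. The same holds at $k=0$ on mean-zero fields, and $\beta\Delta$ is also a nonzero polynomial. So almost every $\omega$ satisfies (ii), and satisfies (i) for all $k\in\mathbb Q\Gamma^*$. From now on $k\notin\mathbb Q\Gamma^*$.

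*Step 2: annihilators.* By inversion symmetry, $\delta\rho=\delta g=0$ is a real $9\times6$ system $M(k,\omega)U=0$, linear in $\omega$. Its rows, for $l=1,2,3$, are
$$\sum_x\nabla w(x)\cdot U_{l+x}\sin k\cdot x,\qquad\sum_xH(x)\,[U_l-U_{l+x}\cos k\cdot x].$$
Here $x$ runs over bonds from sublattice $l$, and $l+x$ is the sublattice reached.

Say that $Y=(\xi_l,\eta_l)\in\mathbb R^9$ *annihilates* $(k,U)$ if $Y\cdot M(k,\omega)U=0$ for all $\omega$. Each shell imposes two polynomial equations on $U$, $Y$, and the sines and cosines of $k\cdot e_1$ and $k\cdot e_2$. By Hilbert's basis theorem, the equations of finitely many shells imply those of all shells. Let $h_0$ exceed the radii of these finitely many shells. For $h>h_0$, an annihilator then satisfies $Y\cdot MU=0$ with $w$ replaced by any radial Schwartz function.

Extend $U,\xi,\eta$ by zero to the missing sublattice. Write $U(x)=\sum_\alpha\hat U_\alpha e^{ib_\alpha\cdot x}$, and likewise for $\xi$ and $\eta$, where $b_\alpha$ runs over the four classes of $\Gamma^*/2\Gamma^*$. The coefficients are real, and each of the three families sums to zero.

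For $K$ in the coset $\mathcal C_\alpha=k+b_\alpha+2\Gamma^*$, define
$$P(K)=P_\alpha(K)=(K\cdot\hat U_\alpha)(K\cdot\hat\eta_\alpha-\hat\xi_\alpha).$$
Poisson summation expresses $Y\cdot MU$ as a nonzero constant times $\sum_{K\in k+\Gamma^*}\hat w(K)P(K)$, plus terms involving $\hat w$ only on $\Gamma^*$. The transform $\hat w$ can be any smooth radial bump. Hence $P$ sums to zero over every origin-centered circle that misses $\Gamma^*$.

*Step 3: the polynomials $P_\alpha$ vanish.* Scale the inner product so that it is rational on $\Gamma^*$. The group $\{b\in\Gamma^*:k\cdot b\in\mathbb Q\}$ has rank at most one. If $K,K'\in k+\Gamma^*$ and $|K|^2-|K'|^2$ is rational, then $K-K'$ lies in this group. So the points whose circles meet $\Gamma^*$ lie on one line, which we discard.

In rank zero no two points share a circle, so every $P_\alpha\equiv0$. In rank one, let $\sigma$ be the reflection reversing the group's generator. Then $K$ can share its circle only with $\sigma K$. There are two cases.

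*General case: $\sigma$ does not preserve $k+\Gamma^*$.* Then no $\sigma\mathcal C_\alpha$ is contained in $k+\Gamma^*$. Otherwise $2\sigma\Gamma^*\subset\Gamma^*$. Identify $\Gamma^*$ with the Eisenstein integers and write $\sigma z=\zeta\bar z$. Then $2\zeta$ is an Eisenstein integer of modulus 2, so $\zeta$ is a unit, and $\sigma$ would preserve $\Gamma^*$ and $k+\Gamma^*$.

Since $\sigma$ is rational, each $\mathcal C_\alpha$ therefore contains a coset of a rank-two sublattice consisting of unpaired points. There $P_\alpha$ vanishes, off the discarded line, so $P_\alpha\equiv0$. We count rank zero with this case.

*Mirror case: $\sigma$ preserves $k+\Gamma^*$.* Now $\sigma$ is a mirror of the crystal, and $k$ lies on one of countably many lines $\sigma k-k=b\in\Gamma^*$. Along such a line, $\sigma$ acts on $U$ and on $Y$ by fixed real orthogonal involutions which $M$ intertwines. So we may treat each parity separately.

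The mirror fixes one sublattice and exchanges the other two. In each parity, $U$ therefore has three dimensions and $Y$ has at least four. For $U$ and $Y$ of equal parity $\pm$, the coefficients at $\sigma K$ are $\pm\sigma\hat U$, $\pm\sigma\hat\eta$, and $\pm\hat\xi$. Hence $P(\sigma K)=P(K)$, and again $P_\alpha\equiv0$.

*Step 4: dimension count.* Because $P_\alpha$ is a product of polynomials, $\hat U_\alpha\ne0$ forces $\hat\xi_\alpha=0$ and $\hat\eta_\alpha=0$. A nonzero $U$ has at least two nonzero coefficients. If it has three or more, then $Y=0$.

If it has exactly two, then $U$ is specified by one vector, and $Y$ by one scalar and one vector. In the mirror case $\sigma$ preserves this pair of classes, and parity fixes both vectors up to factors.

The rank of $\omega\mapsto M(k,\omega)U$ is the dimension of the target minus that of the annihilators. With $|U|=1$, the pairs $(k,U)$ thus lie in countably many manifolds, as follows.

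| Case | Nonzero $\hat U_\alpha$ | Dimension $m$ of the manifold | Rank at least |
|---|---|---|---|
| general | 3 or 4 | 7 | 9 |
| general | 2 | 3 | 6 |
| mirror | 3 or 4 | 3 | 4 |
| mirror | 2 | 1 | 2 |

The rank always exceeds $m$. Near any solution $(k,U,\omega)$, choose $m+1$ components of $MU$ that are independent in $\omega$. Their common zeros form a manifold of dimension one less than that of $\omega$-space, so its projection to that space has measure zero. Countably many such neighborhoods cover all solutions. Hence (i) holds for almost every $\omega$. ∎

A weight function of shorter range can first be given an arbitrarily small tail. So *every* weight function, including Lucy's with $h=3$, is arbitrarily $C^2$-close to one that makes the kagome lattice a solid. By Theorem 1, no weight function does this for the square, triangular, or hexagonal lattice.

## V. Surface Tension from a Determinant Potential

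Consider $N$ particles in free space, with $d\geq2$ and $\rho_0>w(0)$. The potential (1) does not exclude strings. Space the particles evenly on a circle. For large $N$, continuity gives a radius $R$ at which $\rho_i=\rho_0$. The bounded density bounds the spacing from below, so $R\ge cN$ and each particle has boundedly many neighbors. The gradient is radial, with magnitude $|\sum_jrw'|/2R$. Therefore
$$\inf\Phi\le C/N,$$
and the lowest energy contains no surface term.

The matrix $S_i$, which is the usual gradient-renormalization matrix [17], is singular on a string. We therefore add one term:
$$\tilde\Phi=\Phi+\tfrac12\lambda\sum_i(\det S_i-D_0)^2,\qquad\lambda>0 .$$
Here $D_0$ is the common value of $\det S_i$ in one of the solids of Theorems 3, 4(a), or 5. It is nonzero because the bonds at each site span space.

**Theorem 6.** *That crystal is a ground state and a solid for $\tilde\Phi$, and Lemma 2 still holds. In free space there are $c,C>0$ such that, for all $N$,*
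$$cN^{1-1/d}\le\inf\tilde\Phi\le CN^{1-1/d}.$$

*Proof.* The new term vanishes on the crystal, adds a square to $Q$, and adds one component to $R_i$. This proves the first sentence. A roughly cubical piece of the crystal gives the upper bound.

For the lower bound, we claim that there are $R,c_1>0$ with the following property. If a particle touches an empty open ball of radius $R$, then the particles within distance $h$ of it carry energy at least $c_1$.

Otherwise take a sequence with $R\to\infty$ and this energy tending to zero. Put the particle at the origin and the ball's center on the negative $x_d$ axis. Any $m$ particles in a set of diameter $h/2$ have densities at least $m\,w(h/2)$, so the number of neighbors stays bounded. A subsequence converges to a configuration in $x_d\ge0$ with $g=0$ and $\det S=D_0$ at the origin. Since $w'<0$, the vanishing of the last component of $g$ puts every neighbor with $0<r<h$ in the plane $x_d=0$. Then $\det S=0$, a contradiction.

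Now tile space with cubes of side $2R$. For each face between an empty cube and an occupied one, slide a ball from the empty cube toward a particle in the occupied cube until it first touches a particle. This locates energy $c_1$ within a bounded distance of the face. Each particle is counted boundedly often, so
$$\tilde\Phi\ge c_2\times(\text{number of such faces}). \tag{9}$$
If $n$ cubes are occupied, the Loomis–Whitney inequality gives at least $2d\,n^{1-1/d}$ such faces.

We may assume $\tilde\Phi\le N$, so that $\sum\rho_i\le(\rho_0+\sqrt2)N$. Divide the occupied cubes into pieces of diameter at most $h/2$. The Cauchy–Schwarz inequality gives $\sum\rho_i\ge c_3N^2/n$. Hence $n\ge c_4N$, and the lower bound follows. ∎

Inequality (9) holds for every finite configuration. In particular, a string now costs energy at least proportional to its length.

## VI. Conclusions

Density and density-gradient potentials can describe true solids with no reference configuration or stored stress, and the least number of sites per cell is exactly $d(d+1)/2$. The three lattices of [4] are stable in each finite box but have no shear modulus. The kagome lattice has a range of stable tension, compression, and shear that does not shrink with system size. A determinant term adds surface tension while preserving that stability.

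Three limitations remain.

- The constants $h_0$ and $\epsilon$ are not computed, and the stability is local: we do not show that these crystals are the only ground states.
- For Lucy's function alone with $h>\sqrt3\,a$, Theorem 4(b) does not exclude a zero mode at an incommensurate wavevector. There, inequality (2) is proved only after an arbitrarily small change of $w$, or after adding the short-range term.
- The shear modulus can be small. At $h=3$ the four terms of (8) give $G\approx7\times10^{-5}$, so a stiff material calls for the short-range term.
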